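\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathscr W}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\cL}{\mathscr L}
\newcommand{\oW}{\overline W}
\newcommand{\sS}{\mathsf S}
\newcommand{\sL}{\mathsf L}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Id}{Id}

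\title{The scaling limit of Baxter permutations\\ and bipolar orientations\\[2mm]
\large A short proof without stochastic calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga and Maazoun proved that a uniform Baxter permutation, the walk encoding its bipolar orientation, and the walk encoding the dual orientation have a joint scaling limit, which is a function of a single Brownian excursion in the quadrant. We give a short proof of the full theorem, including the symmetries of the limit. It uses no stochastic differential equation, no pathwise uniqueness theorem and no invariance principle for local times. Instead, one explicit test function shows that the permutation and the dual walk can be computed, up to a small error, from finitely many values of the primal walk at a time. A separate final section matches the limit with the usual definition of the \emph{Baxter permuton}.
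\end{abstract}

\begin{quote}
\emph{In which we play a two-counter game along a walk in the quadrant. The winner of the game tells us whether two entries of a Baxter permutation form an inversion, and the score of the loser measures a distance in a tree of the dual map.}
\end{quote}

\section{Overview of the main results}

A bipolar orientation is encoded by a lattice walk, so this walk determines both the dual orientation and the associated Baxter permutation. The question behind this paper is:
\begin{center}
\emph{Does the walk still determine them after passing to the scaling limit?}
\end{center}
The answer is yes. It is the main result of Borga and Maazoun \cite{BM} and the culminating theorem of Borga's thesis \cite[Theorem 6.1.2]{Thesis}. It settles a question of Dokos and Pak \cite{DP} and, for uniform bipolar orientations, a conjecture of Kenyon, Miller, Sheffield and Wilson \cite{KMSW}; see \cite{BFW} for a survey of the area. Our purpose is to give a simpler proof.

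\subsection{Baxter permutations and bipolar orientations}

A permutation $\sigma$ is \emph{Baxter} if no indices $i<j<k$ satisfy $\sigma(j+1)<\sigma(i)<\sigma(k)<\sigma(j)$ or $\sigma(j)<\sigma(k)<\sigma(i)<\sigma(j+1)$. Let $\mathcal M$ be the compact space of \emph{permutons}, that is, of probability measures on $[0,1]^2$ with uniform marginals, with the weak topology. For $\sigma$ of size $n$, the permuton $\mu_\sigma$ spreads mass $1/n$ uniformly on each cell $(i,\sigma(i))$ of the $n\times n$ grid.

A \emph{bipolar orientation} $m$ is an acyclically oriented planar map with a unique source and a unique sink, both incident to the outer face. We draw its edges upwards and cut the outer face into a left and a right part. Its \emph{dual} $m^*$ is the bipolar orientation whose edges cross those of $m$ from right to left. We identify each edge with its dual edge. Dualizing twice reverses all the edges, so $m\mapsto m^*$ is a bijection.

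The edges of $m$ form a plane tree $T(m)$. The edges leaving the source are attached to the root, the parent of any other edge is the rightmost incoming edge at its tail, and siblings are ordered from left to right. Let $e_1,\dots,e_n$ be the edges of $m$ in the depth-first order of $T(m)$. We associate two objects with $m$.
\begin{itemize}
\item The \emph{tandem walk} $W=(X_t,Y_t)_{1\le t\le n}$, where $X_t$ and $Y_t$ are the numbers of strict ancestors of $e_t$ in $T(m)$ and in $T(m^{**})$.
\item The permutation $\sigma$, where $\sigma(t)$ is the rank of $e_t$ in the depth-first order of $T(m^*)$.
\end{itemize}
The map $m\mapsto\sigma$ is a bijection from bipolar orientations with $n$ edges to Baxter permutations of size $n$ \cite[Theorem 2]{BBF}. Starred symbols such as $W^*$ and $\sigma^*$ denote the objects associated with $m^*$.

Let $\bm m_n$ be a uniform bipolar orientation with $n$ edges, with walk $\bm W_n$ and permutation $\bm\sigma_n$. Write $\mathcal C=\mathcal C([0,1],\R_{\ge0}^2)$. Let $\cW_n=(\cX_n,\cY_n)\in\mathcal C$ be the piecewise linear function with $\cW_n(0)=0$ and $\cW_n(t/n)=\bm W_n(t)/\sqrt{2n}$ for $1\le t\le n$, and define $\cW_n^*$ in the same way from $\bm m_n^*$. Let $\cW_e=(\cX_e,\cY_e)$ be the Brownian excursion of correlation $-1/2$ in the quadrant (see Theorem~\ref{thm:cones}). Finally, put $s(x,y)=(y(1-\cdot),x(1-\cdot))$ for $(x,y)\in\mathcal C$, and let $R:\mathcal M\to\mathcal M$ be the push-forward by the clockwise quarter turn $(a,b)\mapsto(b,1-a)$.

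\begin{thm}[Borga--Maazoun]\label{thm:main}
There are measurable maps $r:\mathcal C\to\mathcal C$ and $\phi:\mathcal C\to\mathcal M$ for which
\[
(\cW_n,\cW_n^*,\mu_{\bm\sigma_n})\xrightarrow{\ d\ }\big(\cW_e,\,r(\cW_e),\,\phi(\cW_e)\big).
\]
The map $r$ preserves the law of $\cW_e$, and almost everywhere for this law,
\[
r^2=s,\qquad r^4=\Id,\qquad \phi\circ r=R\circ\phi .
\]
\end{thm}

\subsection{The block rule}

Both $r$ and $\phi$ will be built from the following rule.

\begin{defn}\label{def:rule}
Let $w_j=(x_j,y_j)$, $0\le j\le M$, be points of $\R^2$. The \emph{block rule} starts from $a_0=b_0=0$ and always updates the larger counter:
\[
(a_{j+1},b_{j+1})=
\begin{cases}
(a_j+y_{j+1}-y_j,\ b_j)&\text{if }a_j\ge b_j,\\
(a_j,\ b_j+x_{j+1}-x_j)&\text{if }a_j<b_j.
\end{cases}
\]
Its outputs are $\sS=\one\{a_M\ge b_M\}$ and $\sL=-\min(a_M,b_M)$. For a path $w$ and times $u<v$, we write $\sS_M(w;u,v)$ and $\sL_M(w;u,v)$ for the outputs obtained from $w_j=w(u+j(v-u)/M)$.
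\end{defn}

The proof of Theorem~\ref{thm:main} rests on two estimates.
\begin{itemize}
\item Take $M$ large but independent of $n$, and run the rule on $\cW_n$ between times $u$ and $v$. With high probability, $\sS_M$ tells whether $\lceil nu\rceil$ and $\lceil nv\rceil$ form an inversion of $\bm\sigma_n$. Moreover, $\sL_M$ is close to the rescaled number of ancestors of $e_{\lceil nu\rceil}$ in $T(\bm m_n^*)$ with index below $nv$. This is Proposition~\ref{prop:key}, and it comes from Taylor's formula.
\item The ancestors with index close to $n$ are negligible (Corollary~\ref{cor:end}). A quarter turn of the diagram converts this into a statement about times far from $0$ and $n$, where it follows from the arcsine law.
\end{itemize}
The block rule is continuous at almost every path, so these estimates show that the limit is a function of $\cW_e$.

\subsection{Relation with earlier work}

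\begin{itemize}
\item Gwynne, Holden and Sun \cite{GHS} first obtained a joint limit of a bipolar orientation and its dual, for infinite triangulations. Their proof uses Liouville quantum gravity and imaginary geometry.
\item The only proof of Theorem~\ref{thm:main} that we know is that of \cite{BM}, presented in \cite[Section 6.3]{Thesis}; the later permuton limits of \cite{Strong} follow the same route. It constructs a continuous flow from the perturbed Tanaka equation, using Prokaj's pathwise uniqueness theorem \cite{Prokaj}. It then proves convergence to this flow, together with local times, by means of an invariance principle for local times. It transfers the result to the excursion through a local limit estimate for a density, and builds the permuton from an almost total order on $[0,1]$. Lastly, it controls the local time near time $1$ by \cite[Lemma 5.11]{BM}, whose proof is called ``highly technical'' in \cite{Thesis}. The two estimates above, with the one-sided bound of Lemma~\ref{lem:dom}, replace these steps.
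\item We keep the discrete framework of \cite{BM}. Definition~\ref{def:Z}, items (i) and (ii) of Lemma~\ref{lem:comb}, and Lemma~\ref{lem:rw} are due to Borga and Maazoun, with a precursor in \cite{GHS}. We prove them here in full. The concluding use of the four successive duals is also theirs.
\item The block rule is an Euler scheme. One half of our test function is of the type introduced by Yamada and Watanabe \cite{YW}. Controlling it by non-degeneracy of the noise is an idea of Nakao \cite{Nakao} and Le Gall \cite{LeGall}, which Ngo and Taguchi \cite{NT} applied to Euler schemes. Here the control comes from the Euclidean norm, and this lets us work directly with the lattice walk. We count zeros with a discrete form of Tanaka's formula.
\end{itemize}

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:comb}--\ref{sec:limit} and uses no result of \cite{BM} or \cite{Thesis}. Apart from textbook probability, its inputs are the bijections of \cite{BBF,KMSW} and the results on a single walk in a cone stated in Theorem~\ref{thm:cones}. The original proof also relies on these works. Section~\ref{sec:sde}, which is not needed for the theorem, identifies $r$ and $\phi$ with the maps of \cite{BM}.

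\subsection{Notation}

We write $\Delta F_k=F_{k+1}-F_k$. An edge counts as one of its own ancestors. Many quantities depend on a size ($n$ or $N$) and on a number of blocks $M$. Such a quantity $x_{n,M}$ is $o_*(1)$ if $\lim_{M\to\infty}\limsup_{n\to\infty}|x_{n,M}|=0$. For random variables, $F\approx G$ means that $\E[|F-G|\wedge1]=o_*(1)$.

\section{Combinatorial constructions}\label{sec:comb}

\subsection{Background on tandem walks}

In a bipolar orientation the incoming edges at a vertex are consecutive, and every inner face is bounded by two directed paths, its left and right \emph{sides}. We use the following facts from \cite[Section 2]{KMSW}. The depth-first order of $T(m^{**})$ is $e_n,\dots,e_1$. Each step $t<n$ is of one of two kinds.
\begin{itemize}
\item \emph{Edge step.} At some vertex, $e_t$ is the rightmost incoming edge and $e_{t+1}$ is the leftmost outgoing edge. Then $\Delta W_t=(1,-1)$.
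\item \emph{Face step.} For some inner face, $e_t$ is the top edge of the left side and $e_{t+1}$ is the bottom edge of the right side. If these sides have $i+1$ and $j+1$ edges, then $\Delta W_t=(-i,j)$. Each inner face occurs in exactly one step.
\end{itemize}
Put $W_0=W_{n+1}=0$. Then $m\mapsto W$ is a bijection onto the walks in $\Z_{\ge0}^2$ from $0$ to $0$ with $n+1$ steps in $\{(1,-1)\}\cup\{(-i,j):i,j\ge0\}$.

Since the order of $T(m^{**})$ is the reverse of that of $T(m)$, we have
\begin{equation}\label{eq:sym}
W^{**}_t=(Y_{n+1-t},X_{n+1-t}),\qquad \sigma^*(\sigma(t))=n+1-t,\qquad\text{and so}\quad\mu_{\sigma^*}=R\mu_\sigma .
\end{equation}

Let $\oW$ be the random walk from $0$ with step distribution
\[
\nu(1,-1)=\tfrac12,\qquad \nu(-i,j)=2^{-i-j-3}\quad(i,j\ge0).
\]
This distribution is centered, with both variances equal to $2$ and covariance $-1$. Let $\mathcal Q_k$ be the event that $\oW_0,\dots,\oW_k\in\Z_{\ge0}^2$, and let $\mathcal E_k=\mathcal Q_k\cap\{\oW_k=0\}$. On its support $\nu(x,y)=2^{x-y-3}$, so all closed walks of a given length are equally likely. Hence $\bm W_n$ has the law of $(\oW_t)_{1\le t\le n}$ conditioned on $\mathcal E_{n+1}$.

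\begin{thm}[{\cite[Theorems 1 and 6]{DeW}, \cite[Theorem 4]{DuW}}]\label{thm:cones}
For some $c_1,c_2>0$ we have $\P(\mathcal Q_k)\sim c_1k^{-3/2}$ and $\P(\mathcal E_k)\sim c_2k^{-4}$. Conditionally on $\mathcal E_k$, the process $(\oW_{\lfloor kt\rfloor}/\sqrt{2k})_{t\in[0,1]}$ converges in distribution, for the uniform norm, to the Brownian excursion $\cW_e$. This process is continuous, vanishes at times $0$ and $1$, and lies in the open quadrant in between.
\end{thm}

The cited theorems apply because $\nu$ has all moments, is strongly aperiodic, and allows both $\oW$ and $-\oW$ to travel from the origin arbitrarily deep into the quadrant. The cone exponent is $\pi/\arccos(1/2)=3$. In particular $\cW_n\to\cW_e$ in distribution, as noted in \cite{KMSW}. The same holds for $\cW_n^*$, since $\bm m_n^*$ is uniform.

\subsection{Reading the dual tree on the walk}

For any walk $W=(X,Y)$ with steps in the support of $\nu$, put $\xi_t=\Delta Y_t$ and $\eta_t=-\Delta X_t$.

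\begin{defn}\label{def:Z}
The \emph{trajectory} started at time $i$ is given by $Z^{(i)}_i=0$ and, for $t\ge i$,
\[
Z^{(i)}_{t+1}=
\begin{cases}
Z^{(i)}_t+\xi_t&\text{if }Z^{(i)}_t\ge0,\\
Z^{(i)}_t+\eta_t&\text{if }Z^{(i)}_t<0\text{ and }Z^{(i)}_t+\eta_t<0,\\
\xi_t&\text{if }Z^{(i)}_t<0\le Z^{(i)}_t+\eta_t.
\end{cases}
\]
We also set $L^{(i)}_t=\#\{k:i\le k<t,\ Z^{(i)}_k=0\}$.
\end{defn}

In the third case $\eta_t>0$, and hence $\xi_t\ge0$. The family of all trajectories is the \emph{coalescent-walk process} of \cite{BM}.

\begin{lem}\label{lem:comb}
Let $m$ be a bipolar orientation with walk $W$ and permutation $\sigma$, and let $i\le t\le n$.
\begin{itemize}
\item[(i)] $Z^{(i)}_t\ge0$ if and only if $\sigma(t)\le\sigma(i)$.
\item[(ii)] $Z^{(i)}_t=0$ if and only if $e_t$ is an ancestor of $e_i$ in $T(m^*)$. Indices increase from child to parent in $T(m^*)$, and so $X^*_{\sigma(i)}+1=L^{(i)}_{n+1}$.
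\item[(iii)] If $X_t=\min_{[i,t]}X$, then $\sigma(t)\le\sigma(i)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P_t$ be the path from the source to the sink formed by the ancestors of $e_t$ in $T(m)$ and in $T(m^{**})$. Give its edges the \emph{positions} $-X_t,\dots,Y_t$ from bottom to top, so that $e_t$ has position $0$. The path $P_n$ is the right boundary of $m$. At an edge step, $P_{t+1}=P_t$ and all positions decrease by one. At a face step, the left side of the face consists of ancestors of $e_t$ in $T(m)$, and the right side of ancestors of $e_{t+1}$ in $T(m^{**})$. So $P_{t+1}$ is obtained from $P_t$ by replacing the left side (positions $-\eta_t,\dots,0$) with the right side (new positions $0,\dots,\xi_t$). Positions above the face increase by $\xi_t$, and positions below it increase by $\eta_t$.

Dual edges point to the left, so $T(m^*)$ has the following description. The edges of the right boundary are attached to the root. The edges of the left side of an inner face are the children of the top edge of its right side. Siblings are ordered from bottom to top. We draw two conclusions.
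\begin{itemize}
\item By induction on $t\ge i$, the edge in position $Z^{(i)}_t$ of $P_t$ is an ancestor of $e_i$ in $T(m^*)$. Indeed, Definition~\ref{def:Z} follows this edge while it stays on the path. When it is removed, the trajectory moves to position $\xi_t$, which is the position of its parent.
\item By backward induction on $t$, the subtrees of $T(m^*)$ rooted at the edges of $P_t$ are disjoint and are explored from bottom to top. Indeed, this holds for $P_n$, and undoing a face step deletes some edges and replaces one edge by its children, in order.
\end{itemize}
Together they give (i) and the first claim of (ii). If a face occurs at step $t$, the edges of its left side have indices at most $t$, being ancestors of $e_t$ in $T(m)$. Similarly, those of its right side have indices at least $t+1$. This completes (ii).

For (iii), suppose that $Z^{(i)}_t<0$, and let $k<t$ be the last time with $Z^{(i)}_k\ge0$. Then $Z^{(i)}_k=0$, step $k$ is an edge step, and $X+Z^{(i)}$ is constant on $[k,t]$. Thus $X_t>X_k$, a contradiction. Now apply (i).
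\end{proof}

\section{The unconditioned approximation result}\label{sec:free}

In this section the driving walk is $\oW$. We write $Z=Z^{(0)}$, $L=L^{(0)}$ and $\mathcal F_k=\sigma(\oW_0,\dots,\oW_k)$. Both $\xi_k$ and $\eta_k$ have the law $\lambda(j)=2^{-j-2}$, $j\ge-1$, which has mean $0$ and variance $2$. Moreover $\E[\xi_k\eta_k]=1$.

\begin{lem}\label{lem:rw}
Conditionally on $\mathcal F_k$, the step $\Delta Z_k$ has law $\lambda$.
\end{lem}

\begin{proof}
This is clear if $Z_k\ge0$. If $Z_k=-p<0$, steps smaller than $p$ have the same probabilities as for $\eta_k$. For $j\ge0$, the step $p+j$ has probability $\sum_{i\ge p}2^{-i-j-3}=\lambda(p+j)$.
\end{proof}

\begin{prop}\label{prop:key}
Let $0=k_0<\dots<k_M=N$ be integers with gaps at most $2N/M$, and apply the block rule to $\oW_{k_0},\dots,\oW_{k_M}$. Then, uniformly in the choice of the $k_j$,
\[
\frac{Z_N}{\sqrt N}\approx\frac{a_M-b_M}{\sqrt N},\qquad
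\one\{Z_N\ge0\}\approx\sS,\qquad
\frac{L_N}{\sqrt N}\approx\frac{\sL}{\sqrt N}.
\]
\end{prop}

\begin{proof}
We run the rule one step at a time. Let $\underline k$ be the largest $k_j\le k$. Starting from $A_0=B_0=0$, define
\[
Z'_k=A_k-B_k,\qquad S'_k=\one\{Z'_{\underline k}\ge0\},\qquad
\Delta A_k=S'_k\,\xi_k,\qquad \Delta B_k=-(1-S'_k)\,\eta_k .
\]
Then $(A_N,B_N)=(a_M,b_M)$, and $\Delta Z'_k$ has law $\lambda$ conditionally on $\mathcal F_k$. Put also $S_k=\one\{Z_k\ge0\}$.

\medskip\noindent\textbf{Step 1: both walks are rarely near zero.}
The usual concentration bound for a random walk gives $\P(|Z_k|\le\theta\sqrt N)\le C(\theta\sqrt N+1)/\sqrt{k+1}$. Hence, if $F_0,\dots,F_N$ are any random variables such that $\max_k\P(|F_k|>\theta\sqrt N)=o_*(1)$ for every $\theta>0$, then
\begin{equation}\label{eq:small}
\frac1N\sum_{k<N}\P(|Z_k|\le|F_k|)=o_*(1)\qquad\text{and}\qquad\P(|Z_N|\le|F_N|)=o_*(1).
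\end{equation}
The same holds for $Z'$. By Chebyshev's inequality we may take $F_k=\Delta Z_k$ or $F_k=Z'_k-Z'_{\underline k}$. Using also the concavity of the square root, we obtain
\begin{equation}\label{eq:irr}
\frac1N\sum_{k<N}\P(I_k)^{1/2}=o_*(1),\qquad\text{where}\quad
I_k=\{|Z_k|\le|\Delta Z_k|\}\cup\{|Z'_k|\le|Z'_k-Z'_{\underline k}|\}.
\end{equation}
Outside $I_k$ we have $Z_k\ne0$, the third case of Definition~\ref{def:Z} does not occur, and $S'_k=\one\{Z'_k\ge0\}$.

\medskip\noindent\textbf{Step 2: the two walks stay close.}
Let $\alpha_k$ be $\xi_k$ if $Z_k\ge0$ and $\eta_k$ otherwise, and define $\alpha'_k$ in the same way from $Z'_k$. Then $(\Delta Z_k,\Delta Z'_k)=(\alpha_k,\alpha'_k)$ outside $I_k$. Let $D\subset\R^2$ be the set of points with exactly one negative coordinate, and let $p_k=(Z_k,Z'_k)/\sqrt N$. Conditionally on $\mathcal F_k$, both $\alpha_k$ and $\alpha'_k$ have law $\lambda$, and their product has mean $2-\one_D(p_k)$. Put
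\[
\mathcal Gf=\partial_1^2f+\partial_2^2f+(2-\one_D)\,\partial_1\partial_2f .
\]
If $f$ has bounded derivatives of orders two and three, then
\begin{equation}\label{eq:taylor}
\Big|\E f(p_{k+1})-\E f(p_k)-\frac1N\,\E\,\mathcal Gf(p_k)\Big|\le\frac{C_f}N\Big(N^{-1/2}+\P(I_k)^{1/2}\Big).
\end{equation}
Indeed, in Taylor's formula the linear term has mean zero and the remainder has mean $O(N^{-3/2})$. Replacing $(\Delta Z_k,\Delta Z'_k)$ by $(\alpha_k,\alpha'_k)$ in the quadratic term costs $O(N^{-1}\P(I_k)^{1/2})$, by the Cauchy--Schwarz inequality.

Fix $\eps>0$. Let $g_\eps$ be the even convex function with $g_\eps(0)=0$ and $g_\eps''(x)=(\eps^2+x^2)^{-1/2}$. Our test function is
\begin{equation}\label{eq:test}
f(z,z')=g_\eps(z-z')-2\rho(z,z'),\qquad\text{where}\quad\rho(z,z')=\sqrt{\eps^2+z^2+z'^2}.
\end{equation}
Its derivatives of orders two and three are bounded, and we claim that $\mathcal Gf\le0$. The operator $\mathcal G$ sends $g_\eps(z-z')$ to $\one_D\,g_\eps''(z-z')$. Outside $D$ we have $\mathcal G\rho=(\partial_1+\partial_2)^2\rho\ge0$, because $\rho$ is convex. On $D$ we have $z^2+z'^2\le(z-z')^2$, and therefore
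\[
2\,\mathcal G\rho=(\partial_1+\partial_2)^2\rho+(\partial_1^2+\partial_2^2)\rho
\ \ge\ \frac2\rho-\frac{z^2+z'^2}{\rho^3}\ \ge\ \frac1\rho\ \ge\ g_\eps''(z-z').
\]
This proves the claim.

Summing \eqref{eq:taylor} and using \eqref{eq:irr}, we get $\max_{k\le N}\E f(p_k)\le-2\eps+o_*(1)$. Since $\E\rho(p_k)\le\sqrt{\eps^2+4}\le\eps+2$, Markov's inequality gives, for every $\theta>0$,
\[
\max_{k\le N}\P\big(|Z_k-Z'_k|>\theta\sqrt N\big)\le\frac{4+o_*(1)}{g_\eps(\theta)} .
\]
Now $g_\eps(\theta)=\int_0^\theta(\theta-x)(\eps^2+x^2)^{-1/2}dx$ tends to infinity as $\eps\to0$. The left-hand side does not depend on $\eps$, so it is $o_*(1)$. This is the first assertion.

We may now take $F_k=Z_k-Z'_k$ in \eqref{eq:small}. Since $p_k\in D$ implies $|Z_k|\le|Z_k-Z'_k|$, we obtain $\P(p_N\in D)=o_*(1)$, which is the second assertion. With \eqref{eq:irr} we also obtain
\begin{equation}\label{eq:signs}
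\frac1N\sum_{k<N}\P(S_k\ne S'_k)=o_*(1).
\end{equation}

\medskip\noindent\textbf{Step 3: counting zeros.}
Put $h(z)=z$ for $z\ge0$ and $h(z)=1$ for $z<0$, and let
\[
\zeta_k=h(Z_{k+1})-h(Z_k)-S_k\xi_k-\one\{Z_k=0\}.
\]
If $Z_k>0$, then $\zeta_k=0$. If $Z_k=0$, then $\zeta_k=1$ when $\xi_k=-1$ and $\zeta_k=-1$ otherwise, each with probability $1/2$. If $Z_k<0$, then $\zeta_k=(Z_{k+1}-1)\one\{Z_{k+1}\ge0\}$, whose conditional mean is $\sum_{j\ge0}(j-1)2^{Z_k-j-2}=0$. So the $\zeta_k$ are martingale differences, and $|\zeta_k|\le(1+|\xi_k|)\one_{I_k}$. By orthogonality,
\[
\E\Big(\sum_{k<N}\zeta_k\Big)^2\le C\sum_{k<N}\P(I_k)^{1/2},\qquad
\E\Big(\sum_{k<N}S_k\xi_k-A_N\Big)^2=2\sum_{k<N}\P(S_k\ne S'_k).
\]
Both are $N\,o_*(1)$, by \eqref{eq:irr} and \eqref{eq:signs}. Since $|h(z)-z^+|\le1$, we conclude that
\[
\frac{L_N}{\sqrt N}\approx\frac{Z_N^+-A_N}{\sqrt N}\approx\frac{(A_N-B_N)^+-A_N}{\sqrt N}=\frac{-\min(A_N,B_N)}{\sqrt N}.\qedhere
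\]
\end{proof}

\section{The conditioned walk}\label{sec:cond}

\subsection{Removing the conditioning away from the endpoints}

Let $\cW=(\cX,\cY)$ be a planar Brownian motion with unit variances and correlation $-1/2$.

\begin{lem}\label{lem:dom}
For every $\gamma\in(0,1/2)$ there is $C_\gamma<\infty$ such that, for $n$ large,
\[
\P(\bm W_n\in\mathcal A)\le C_\gamma\,\P(\oW\in\mathcal A)
\]
whenever $\mathcal A$ depends only on the steps $\Delta W_t$ with $\gamma n\le t\le(1-\gamma)n$. Consequently, on each compact subinterval of $(0,1)$, the law of the increments of $\cW_e$ is absolutely continuous with respect to that of the increments of $\cW$.
\end{lem}

\begin{proof}
Let $k=\lfloor\gamma n/2\rfloor$. The event $\mathcal E_{n+1}$ forces three things.
\begin{itemize}
\item The first $k$ steps form a walk in the quadrant.
\item So do the last $k$ steps, traversed backwards from the origin. This also has probability $\P(\mathcal Q_k)$, because $\nu$ is invariant under $(x,y)\mapsto(-y,-x)$.
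\item The sum of the steps $k,\dots,2k-1$ is the opposite of the sum of all the other steps. Given the other steps, this has probability at most $\sup_x\P(\oW_k=x)\le C/k$.
\end{itemize}
These three blocks of steps are disjoint, and $\mathcal A$ involves none of them. Hence
\[
\P(\oW\in\mathcal A\mid\mathcal E_{n+1})\le\frac{C\,\P(\mathcal Q_k)^2}{k\,\P(\mathcal E_{n+1})}\,\P(\oW\in\mathcal A),
\]
and the fraction is bounded by Theorem~\ref{thm:cones}. By the same theorem and Donsker's theorem, the inequality passes to the limit against non-negative bounded continuous functionals. This gives the last claim.
\end{proof}

\subsection{The last edges are negligible}

We first show that the diagram of $\bm\sigma_n$ approaches the bottom of the square only near the corners.

\begin{lem}\label{lem:corner}
Fix $\delta\in(0,1/2)$ and let $J=[\delta n,(1-\delta)n]\cap\Z$. Then
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\P\Big(\min_{j\in J}\bm\sigma_n(j)\le\eps n\Big)=0 .
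\]
\end{lem}

\begin{proof}
Let $\tau$ be the first time $t\ge\max J$ with $X_t\le\min_JX$. If $\tau\le n$, items (iii) and (i) of Lemma~\ref{lem:comb} give
\[
\min_{j\in J}\bm\sigma_n(j)\ \ge\ \bm\sigma_n(\tau)\ \ge\ \#\{t\in[\tau,n]:Z^{(\tau)}_t\ge0\}.
\]
Take $\eps<\gamma<\delta/2$. Let $\mathcal A$ be the event that $\tau\le(1-2\gamma)n$ and that $Z^{(\tau)}_t\ge0$ for at most $\eps n$ times $t\in[\tau,\tau+\gamma n]$. Lemma~\ref{lem:dom} applies to $\mathcal A$. For the walk $\oW$, the time $\tau$ is a stopping time, so $Z^{(\tau)}$ is a random walk with step law $\lambda$ by Lemma~\ref{lem:rw}. The arcsine law for centered walks with finite variance \cite{EK} and Theorem~\ref{thm:cones} now give
\[
\limsup_{n\to\infty}\P\Big(\min_J\bm\sigma_n\le\eps n\Big)
\le C_\gamma\,\frac2\pi\arcsin\sqrt{\eps/\gamma}+\P\Big(\cX_e(1-2\gamma)\ge\min_{[\delta,1-\delta]}\cX_e\Big),
\]
where the last term accounts for the event $\tau>(1-2\gamma)n$. Let $\eps\to0$ and then $\gamma\to0$. The last term vanishes because $\cX_e$ is continuous, positive on $(0,1)$, and zero at time $1$.
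\end{proof}

\begin{cor}\label{cor:end}
For the trajectories driven by $\bm W_n$ and every $\theta>0$,
\[
\lim_{v\to1}\limsup_{n\to\infty}\P\Big(\max_i\big(L^{(i)}_{n+1}-L^{(i)}_{\lceil nv\rceil}\big)>\theta\sqrt n\Big)=0 .
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:comb}(ii), the difference counts the ancestors of $e_i$ in $T(\bm m_n^*)$ with index at least $nv$. It is therefore either $0$ or $1+X^*_{\bm\sigma_n(t)}$ for some $t\ge nv$. By \eqref{eq:sym}, such a $t$ satisfies $\bm\sigma_n^*(\bm\sigma_n(t))\le(1-v)n+1$. Fix $\delta$ and apply Lemma~\ref{lem:corner} to $\bm\sigma_n^*$, which has the law of $\bm\sigma_n$. With probability tending to one as $n\to\infty$ and then $v\to1$, we have $\bm\sigma_n(t)\notin J$ for all $t\ge nv$. On this event the maximum is at most $1+\max_{j\notin J}X^*_j$. It remains to let $\delta\to0$, since $\cX_n^*$ converges in distribution to a continuous function vanishing at $0$ and $1$.
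\end{proof}

\section{Scaling limits of Baxter permutations and bipolar orientations}\label{sec:limit}

\subsection{The rank and the dual height of a uniform edge}

By Skorokhod's theorem, we may couple the maps $\bm m_n$ so that $\cW_n\to\cW_e$ almost surely. Let $\bm U$ be uniform on $(0,1)$ and independent of everything else, and put $\bm V_n=\bm\sigma_n(\lceil n\bm U\rceil)/n$.

\begin{prop}\label{prop:edge}
There are Borel functions $\varphi$ and $H$ on $\mathcal C\times(0,1)$ such that, in probability,
\[
\bm V_n\to\varphi(\cW_e,\bm U)\qquad\text{and}\qquad\cX_n^*(\bm V_n)\to H(\cW_e,\bm U).
\]
They are given by the following limits in probability:
\begin{align}
\varphi(\cW_e,\bm U)&=\lim_{M\to\infty}\Big(\int_0^{\bm U}\big(1-\sS_M(\cW_e;v,\bm U)\big)\,dv+\int_{\bm U}^1\sS_M(\cW_e;\bm U,v)\,dv\Big),\label{eq:phi}\\
H(\cW_e,\bm U)&=\lim_{v\to1}\lim_{M\to\infty}\one\{\bm U<v\}\,\sL_M(\cW_e;\bm U,v).\label{eq:H}
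\end{align}
\end{prop}

\begin{proof}
Call a sequence $(F_n)$ \emph{determined} if it converges in probability to a Borel function of $(\cW_e,\bm U)$. Suppose that $F_n\approx F_{n,M}$ and that $(F_{n,M})_n$ is determined for each $M$, with limit $G_M$. By the triangle inequality, $(G_M)$ is Cauchy for the complete metric $\E[|F-G|\wedge1]$, and $F_n$ converges to its limit. So $(F_n)$ is determined. We use this principle three times.

For $0<u<v<1$, define from $\bm W_n$
\[
S_n(u,v)=\one\big\{Z^{(\lceil nu\rceil)}_{\lceil nv\rceil}\ge0\big\},\qquad
\cL_n(u,v)=L^{(\lceil nu\rceil)}_{\lceil nv\rceil}\big/\sqrt{2n},\qquad
\widetilde\cW_n(t)=\cW_n(\lceil nt\rceil/n).
\]
Apply Proposition~\ref{prop:key} with $k_j=\lceil n(u+j(v-u)/M)\rceil-\lceil nu\rceil$. It involves only steps between times $nu$ and $nv$, so Lemma~\ref{lem:dom} transfers it to $\bm W_n$:
\begin{equation}\label{eq:approx}
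S_n(u,v)\approx\sS_M(\widetilde\cW_n;u,v),\qquad\cL_n(u,v)\approx\sL_M(\widetilde\cW_n;u,v).
\end{equation}
For $1\le j\le M$, the difference $a_j-b_j$ is one of finitely many non-zero linear forms in the increments of the path. By Lemma~\ref{lem:dom}, almost surely none of these forms vanishes at $\cW_e$. All nearby paths then lead to the same comparisons in the block rule. So for fixed $M,u,v$, almost surely,
\begin{equation}\label{eq:cont}
\sS_M(\widetilde\cW_n;u,v)\to\sS_M(\cW_e;u,v),\qquad\sL_M(\widetilde\cW_n;u,v)\to\sL_M(\cW_e;u,v).
\end{equation}
The metric is bounded. By the reverse Fatou lemma and dominated convergence, we may therefore integrate the errors in \eqref{eq:approx} and \eqref{eq:cont} over $u$, or over $(u,v)$.

Lemma~\ref{lem:comb}(i) gives
\[
\bm V_n=\int_0^{\bm U}\big(1-S_n(v,\bm U)\big)\,dv+\int_{\bm U}^1S_n(\bm U,v)\,dv+O(1/n).
\]
Hence $(\bm V_n)$ is determined, with limit \eqref{eq:phi}. In the same way, $\one\{\bm U<v\}\cL_n(\bm U,v)$ is determined for each fixed $v$. Finally, Lemma~\ref{lem:comb}(ii) and Corollary~\ref{cor:end} give $\cX_n^*(\bm V_n)\approx\one\{\bm U<v_M\}\cL_n(\bm U,v_M)$ for any sequence $v_M\to1$. So $\cX_n^*(\bm V_n)$ is determined, with limit \eqref{eq:H}.
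\end{proof}

\subsection{Joint convergence and symmetries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi_n$ be the conditional law of $(\bm U,\bm V_n,\cX_n^*(\bm V_n))$ given $\bm m_n$. For $w\in\mathcal C$, let $\pi(w)$ be the law of $(\bm U,\varphi(w,\bm U),H(w,\bm U))$. Testing against bounded Lipschitz functions, we deduce from Proposition~\ref{prop:edge} that $\pi_n\to\pi(\cW_e)$ in probability.

For $x\in\mathcal C([0,1],\R_{\ge0})$, let $\Gamma(x)$ be the law of $(\bm U,x(\bm U))$. The map $\Gamma$ is a continuous injection between Polish spaces, so its image and its inverse are Borel. Let $\phi(w)$ be the marginal of $\pi(w)$ on the first two coordinates. Let $\chi(w)$ be the preimage under $\Gamma$ of the marginal on the last two coordinates. If the first marginal is not a permuton, or if the preimage does not exist, take instead the Lebesgue measure or the zero function, respectively.

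The first of these marginals of $\pi_n$ is obtained from $\mu_{\bm\sigma_n}$ by moving mass by at most $1/n$. The second is the uniform measure on the points $(j/n,\cX_n^*(j/n))$, $1\le j\le n$. The sequence $(\cW_n,\cX_n^*,\mu_{\bm\sigma_n},\pi_n)$ is tight. In any subsequential limit $(\cW_e,\cX^*,\mu,\pi(\cW_e))$, the two marginals of $\pi(\cW_e)$ are therefore $\mu$ and $\Gamma(\cX^*)$. This identifies the limit:
\begin{equation}\label{eq:half}
(\cW_n,\cX_n^*,\mu_{\bm\sigma_n})\xrightarrow{\ d\ }\big(\cW_e,\chi(\cW_e),\phi(\cW_e)\big).
\end{equation}

Now consider the rescaled walks and the permutons of the four uniform maps $\bm m_n$, $\bm m_n^*$, $\bm m_n^{**}$, $\bm m_n^{***}$. They are jointly tight. Let $(\cW^k,\mu^k)_{k\in\Z/4\Z}$ be a subsequential limit, with $\cW^k=(\cX^k,\cY^k)$. Each $\cW^k$ has the law of $\cW_e$. By \eqref{eq:half} and \eqref{eq:sym}, almost surely
\[
\cX^{k+1}=\chi(\cW^k),\qquad\mu^k=\phi(\cW^k),\qquad\cW^{k+2}=s(\cW^k),\qquad\mu^{k+1}=R\mu^k.
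\]
In particular $\cY^{k+1}(1-\cdot)=\cX^{k+3}=\chi(s(\cW^k))$. Hence $\cW^{k+1}=r(\cW^k)$, where
\[
r(w):=\big(\chi(w),\ \chi(s(w))(1-\cdot)\big).
\]
Thus $(\cW^0,\cW^1,\mu^0)$ has the law of $(\cW_e,r(\cW_e),\phi(\cW_e))$, whatever the subsequence. This proves the convergence, and shows that $r$ preserves the law of $\cW_e$. Finally, almost surely,
\[
r^2(\cW^0)=\cW^2=s(\cW^0),\qquad r^4(\cW^0)=\cW^0,\qquad\phi(r(\cW^0))=\mu^1=R\phi(\cW^0).\qedhere
\]
\end{proof}

\section{Connections with the perturbed Tanaka equation}\label{sec:sde}

Theorem~\ref{thm:main} is proved. We now check that our limits agree with the continuous objects of \cite{BM,Thesis}. These are defined from the equation
\begin{equation}\label{eq:sde}
d\cZ^{(u)}(t)=\one\{\cZ^{(u)}(t)>0\}\,d\cY(t)-\one\{\cZ^{(u)}(t)\le0\}\,d\cX(t),\qquad\cZ^{(u)}(u)=0,
\end{equation}
so here we do use stochastic calculus. Equation \eqref{eq:sde} has a strong solution \cite{Prokaj,CHK}, that is, a solution given by a non-anticipating measurable functional of the increments of $\cW$ after time $u$. By Lemma~\ref{lem:dom}, we may apply this functional to $\cW_e$. We obtain a process $\cZ_e^{(u)}$ on $[u,1)$, and we let $\cL_e^{(u)}$ be its local time at zero, normalized as an occupation density. The \emph{Baxter permuton} is the image of Lebesgue measure under $u\mapsto(u,\varphi_B(u))$, where
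\[
\varphi_B(u)=\Leb\{v<u:\cZ_e^{(v)}(u)<0\}+\Leb\{v>u:\cZ_e^{(u)}(v)\ge0\}.
\]

\begin{prop}\label{prop:sde}
Fix $0<u<v<1$ and run the block rule on $\cW_e$ between $u$ and $v$. As $M\to\infty$, in probability,
\[
a_M-b_M\to\cZ_e^{(u)}(v),\qquad\sS_M\to\one\{\cZ_e^{(u)}(v)\ge0\},\qquad\sL_M\to\tfrac12\cL_e^{(u)}(v).
\]
Hence $\phi(\cW_e)$ is the Baxter permuton, and almost surely the first coordinate of $r(\cW_e)$ takes the value $\frac12\cL_e^{(\bm U)}(1-)$ at time $\varphi_B(\bm U)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dom} and scaling, we may replace $\cW_e$ by $\cW$ and $[u,v]$ by $[0,1]$. Let $\cZ=\cZ^{(0)}$ have local time $\cL$ at zero, and put $S_t=\one\{\cZ(t)>0\}$. Define, block by block,
\[
A=\int_0^\cdot S'\,d\cY,\qquad B=\int_0^\cdot(1-S')\,d\cX,\qquad\cZ'=A-B,\qquad S'_t=\one\{\cZ'(\lfloor Mt\rfloor/M)\ge0\}.
\]
By L\'evy's theorem, $\cZ$ and $\cZ'$ are standard Brownian motions. Their bracket has density $1-\frac12\one\{S_t\ne S'_t\}$. For each $t>0$, the probability that $S'_t\ne\one\{\cZ'(t)\ge0\}$ tends to zero. So It\^o's formula for the function $f$ of \eqref{eq:test} gives
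\[
\E f(\cZ(t),\cZ'(t))=-2\eps+\frac12\int_0^t\E\,\mathcal Gf(\cZ(t'),\cZ'(t'))\,dt'+o(1)\le-2\eps+o(1).
\]
As in Step 2 of Proposition~\ref{prop:key}, it follows that $\cZ'(t)\to\cZ(t)$ in probability. Since $\cZ(t)\ne0$ almost surely, also $\P(S_t\ne S'_t)\to0$ for $0<t\le1$. This gives the first two limits. By It\^o's isometry and Tanaka's formula, $A(1)\to\int_0^1S\,d\cY=\cZ(1)^+-\frac12\cL(1)$. Therefore $\sL_M=\cZ'(1)^+-A(1)\to\frac12\cL(1)$. The last sentence of the statement follows from \eqref{eq:phi} and \eqref{eq:H}.
\end{proof}

We also recover the convergence of the trajectories themselves.

\begin{cor}
Fix $u\in(0,1)$. In the coupling of Section~\ref{sec:limit}, uniformly in $v\in[u,1]$ and in probability,
\[
Z^{(\lceil nu\rceil)}_{\lceil nv\rceil}\big/\sqrt{2n}\to\cZ_e^{(u)}(v)\qquad\text{and}\qquad\cL_n(u,v)\to\tfrac12\cL_e^{(u)}(v),
\]
where both limits extend continuously to $v=1$.
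\end{cor}

\begin{proof}
For fixed $v<1$, combine Proposition~\ref{prop:sde} with \eqref{eq:approx} and \eqref{eq:cont}, whose proofs apply equally to $a_M-b_M$. The convergence is uniform on $[u,1-\gamma]$ for each $\gamma>0$. For the trajectory, this follows from the tightness given by Lemmas~\ref{lem:rw} and~\ref{lem:dom} and Donsker's theorem. For $\cL_n$, it follows from monotonicity and the continuity of the limit. Near time $1$, use the bound $|Z^{(i)}_t|\le X_t+Y_t$ from the proof of Lemma~\ref{lem:comb}, and Corollary~\ref{cor:end}.
\end{proof}

\begin{rem}
The factor $\frac12$ is absent from the corresponding statements in \cite[Section 6.3]{Thesis}, but it is needed with this normalization of local time. For the unconditioned walk, the local limit theorem gives $\E L_N/\sqrt{2N}\to1/\sqrt{2\pi}$, which is half of $\E\cL(1)$. This does not affect Theorem~\ref{thm:main}.
\end{rem}

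\section{Open problems}

\begin{itemize}
\item The function $g_\eps(\theta)$ grows only like $\theta\log(1/\eps)$. At what rate does $\mu_{\bm\sigma_n}$ converge to the Baxter permuton?
\item Lemma~\ref{lem:rw} depends on the geometric law of the face degrees. For other face weights, and for the permutations studied in \cite{Strong}, the trajectories need not be martingales. Can the test function \eqref{eq:test} be adapted to these models?
\end{itemize}

\end{document}
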